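# Completeness and Incompleteness of Deductive Systems for Logic Programs with Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fandinno and Lifschitz introduced the deductive system $HT_\#$ for proving strong equivalence of answer set programs with counting, and asked whether it is complete. We show that it is not, and identify the aggregate atoms responsible. Adding an enumeration of precomputed terms and well-founded induction makes the system complete for all programs, with no infinitary rules. Axioms of this complexity are unavoidable, because strong equivalence is $\Pi^1_1$-hard.

## 1 Introduction

Two answer set programs are strongly equivalent when one can replace the other inside any larger program without affecting its stable models (Lifschitz et al. 2001). Such a replacement can be justified by translating both programs into first-order sentences and proving these sentences equivalent.

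Fandinno and Lifschitz (2025) developed this method for MGC, the language mini-gringo with counting (Lifschitz 2022). Their system $HT_\#$ has finite derivations and is sound for strong equivalence (their Theorem 1). Their system $HT^\omega_\#$ is sound and complete (their Theorem 4), but its $\omega$-rules have infinitely many premises. They left open whether $HT_\#$ is complete.

The answer is no. Let $C$ be the program

$$
\begin{array}{l}
u(X,Y,3)\leftarrow p(X)\land p(Y)\land X<Y,\\
u(X,Y,V\times V)\leftarrow u(X,Y,V)\land \mathit{not}\ c(X,Y,V),\\
\leftarrow c(X,Y,V)\land c(Y,Z,V)\land c(X,Z,V),\\
q(2..V)\leftarrow u(X,Y,V),
\end{array}
$$

and let $R_0$ be the rule

$$q(2..V)\leftarrow \mathit{count}\{X:p(X)\}\ge V.$$

Then $C\cup\{R_0\}$ is strongly equivalent to $C$, but $HT_\#$ cannot establish this fact (Section 3).

To describe when completeness holds, we call an aggregate atom

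- an *open lower bound* if it is $\mathit{count}\{E\}\ge t$ and $t$ contains a variable;
- an *open upper bound* if it is $\mathit{count}\{E\}\le t$ and $E$ or $t$ contains a global variable.

Section 4 shows that $HT_\#$ is complete for programs without open bounds, if the order on precomputed terms is *tame*. The lexicographic order, for instance, is tame. The extension $HT^e_\#$ defined in Section 5 can handle open lower bounds as well. Open upper bounds make strong equivalence $\Pi^1_1$-hard (Section 6). The system $HT^{wf}_\#$ of Section 7 is complete for all programs, and its derivations are finite. In summary:

| | no open bounds | no open upper bounds | all programs |
|---|---|---|---|
| $HT_\#$ | complete for tame orders | incomplete | incomplete |
| $HT^e_\#$ | complete | complete | incomplete |
| $HT^{wf}_\#$ | complete | complete | complete |

All entries except the first hold for every order.

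The closest earlier negative result is the incompleteness of the system *HTA* for programs without aggregates (Lifschitz 2021). That counterexample is provable by induction, and so does not apply to $HT_\#$. The $\omega$-completeness theorem behind $HT^\omega_\#$ is due to Fandinno and Lifschitz (2023).

Two of our results adapt classical ideas to programs. Arithmetic with free predicates is known to be $\Pi^1_1$-complete (Halpern 1991), even with one quantifier alternation (Horbach et al. 2017). Replacing the $\omega$-rule of arithmetic by induction along recursive well-orderings goes back to Kreisel et al. (1960).

Appendix A reviews the relation between here-and-there and classical logic. Appendix B contains the proofs.

## 2 Background

The definitions and facts in this section follow Fandinno and Lifschitz (2025).

### 2.1 Programs and their translations

*Precomputed terms* include numerals, which we identify with integers, and infinitely many symbolic constants. We take the set of precomputed terms to be countable. It carries a total order in which the numerals are contiguous and ordered as usual. In other respects this order is a parameter of the language. An arithmetic operation applied to a non-numeral has no value.

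The body of a rule may contain literals, comparisons, and aggregate atoms $\mathit{count}\{\mathbf X:\mathbf L\}\ge t$ and $\mathit{count}\{\mathbf X:\mathbf L\}\le t$. Here $\mathbf L$ is a conjunction of literals and comparisons, and $t$ is an interval-free term. A variable is *global* in a rule if it has an occurrence outside the aggregate elements $\mathbf X:\mathbf L$. Members of $\mathbf X$ may not be global. A *program* is a finite set of rules.

Formulas have the sort *general* and its subsort *integer*; $K,M,N$ are integer variables. The signature $\sigma_0$ consists of the precomputed terms, $|\ |,+,-,\times$, the comparison symbols, and the predicate symbols of programs. For every triple $\alpha=(\mathbf X;\mathbf V;F)$, where $F$ is a formula over $\sigma_0$ with free variables among the general variables $\mathbf X,\mathbf V$, the signature $\sigma_2$ has also the predicates

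$$\mathit{Start}_\alpha(\mathbf X,\mathbf V,N),\qquad \mathit{Atleast}_\alpha(\mathbf V,Y),\qquad \mathit{Atmost}_\alpha(\mathbf V,Y).$$

Predicates other than comparisons are *intensional*. A formula without them is *extensional*. By $\mathfrak S$ we denote the intended interpretation of the extensional symbols, whose domain is the set of precomputed terms.

The translation $\tau^*$ turns a rule into the universal closure of an implication $\mathit{Body}\to\mathit{Head}$, where *Head* is $p(\mathbf Z)$, $p(\mathbf Z)\lor\neg p(\mathbf Z)$, or $\bot$. An aggregate atom contributes to *Body* one of the conjunctive terms

$$\exists Z(\mathit{val}_t(Z)\land \mathit{Atleast}_\alpha(\mathbf V,Z)),\qquad \exists Z(\mathit{val}_t(Z)\land \mathit{Atmost}_\alpha(\mathbf V,Z)).$$

The extensional formula $\mathit{val}_t(Z)$ says that $Z$ is a value of $t$. The list $\mathbf V$ consists of the global variables of $\mathbf L$. The formula $F$ of $\alpha$ expresses $\mathbf L$, with the variables outside $\mathbf X,\mathbf V$ existentially quantified. The formulas $\mathit{val}_t$ and $F$, and the other conjunctive terms of *Body*, are built using $\land,\lor,\exists$ from comparisons and formulas $p(\mathbf Z)$, $\neg p(\mathbf Z)$, $\neg\neg p(\mathbf Z)$.

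### 2.2 Deductive system $HT_\#$

This system extends intuitionistic logic by the schemas $F\lor(F\to G)\lor\neg G$ and $\exists X(F\to\forall XF)$, and by the universal closures of the following formulas.

- *Std*: all extensional sentences true in $\mathfrak S$.
- *Ind*: $F(0)\land\forall N(N\ge0\land F(N)\to F(N+1))\to\forall N(N\ge0\to F(N))$.
- $D_0$, with tuples compared lexicographically:

$$
\begin{array}{l}
N\le0\to \mathit{Start}_\alpha(\mathbf X,\mathbf V,N),\qquad \mathit{Start}_\alpha(\mathbf X,\mathbf V,1)\leftrightarrow F,\\
N>0\to\big(\mathit{Start}_\alpha(\mathbf X,\mathbf V,N+1)\leftrightarrow F\land\exists\mathbf U(\mathbf X<\mathbf U\land \mathit{Start}_\alpha(\mathbf U,\mathbf V,N))\big).
\end{array}
$$

- $D_1$:

$$
\begin{array}{l}
\mathit{Atleast}_\alpha(\mathbf V,Y)\leftrightarrow\exists\mathbf XN(\mathit{Start}_\alpha(\mathbf X,\mathbf V,N)\land N\ge Y),\\
\mathit{Atmost}_\alpha(\mathbf V,Y)\leftrightarrow\forall\mathbf XN(\mathit{Start}_\alpha(\mathbf X,\mathbf V,N)\to N\le Y).
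\end{array}
$$

### 2.3 Standard models

An *HT-interpretation* is a Kripke model with two worlds, *here* and *there*, which differ only in the extents of intensional predicates. A *standard model* is an HT-interpretation that extends $\mathfrak S$ and satisfies $D_0$ and $D_1$. Standard models correspond to pairs $H\subseteq T$ of sets of precomputed atoms, and they satisfy all axioms of $HT_\#$. A lower bound counts the tuples that satisfy $\mathbf L$ in the world where it is evaluated. An upper bound always counts the tuples that satisfy $\mathbf L$ there.

We use three known facts.

**(F1)** A sentence is derivable from a set $\Gamma\supseteq\mathit{Std}$ of sentences, in intuitionistic logic with the two schemas above, iff every HT-interpretation satisfying $\Gamma$ satisfies it. This holds also in signatures with additional function symbols (Fandinno and Lifschitz 2023, Theorem 2).

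**(F2)** Programs $\Pi_1,\Pi_2$ are strongly equivalent iff $\tau^*\Pi_1$ and $\tau^*\Pi_2$ have the same standard models (Fandinno and Lifschitz 2025, proofs of Theorems 4 and 5).

**(F3)** For every precomputed term $r$, $HT_\#$ proves $\mathit{Atleast}_\alpha(\mathbf V,r)\leftrightarrow\exists_{\ge r}\mathbf XF$ and $\mathit{Atmost}_\alpha(\mathbf V,r)\leftrightarrow\exists_{\le r}\mathbf XF$ (ibid., Theorem 2). The right-hand sides are the usual existential and universal definitions of "at least $r$" and "at most $r$." They are $\top$ or $\bot$ if $r$ is not a nonnegative integer.

## 3 Incompleteness of $HT_\#$

**Theorem 1.** *For every order on precomputed terms, the programs $C$ and $C\cup\{R_0\}$ are strongly equivalent, but $\tau^*C\to\tau^*R_0$ is not provable in $HT_\#$.*

The proof is given in Appendix B.1.

The atoms $c(X,Y,V)$ describe a coloring of pairs by the colors $3,9,81,\dots$ without monochromatic triangles. By Ramsey's theorem, a large set of vertices requires a large color. The proof of that theorem selects vertices one after another, and $HT_\#$ has no way to refer to a sequence of symbolic constants of variable length.

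## 4 Programs without open bounds

Programs without open bounds include all programs without aggregates. They may also contain rules such as $\leftarrow d(Y)\land\mathit{count}\{X:p(X,Y)\}\ge2$.

A closed interval $[x,y]$ is *discrete* if each of its members other than $y$ has an immediate successor, and each member other than $x$ has an immediate predecessor. The order on precomputed terms is *tame* if

- (a) every discrete interval consisting of non-numerals is finite, and
- (b) every infinite convex set of non-numerals includes a convex subset of order type $\omega$ or $\omega^*$.

The order is tame if the non-numerals are well-ordered. It is tame also if they are identifiers ordered lexicographically, with or without *inf* and *sup* at the ends. Indeed, the immediate successor of an identifier is obtained by appending the least character, so that chains of immediate predecessors are finite.

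**Theorem 2.** *If the order is tame, then programs $\Pi_1,\Pi_2$ without open bounds are strongly equivalent iff $\tau^*\Pi_1\leftrightarrow\tau^*\Pi_2$ is provable in $HT_\#$.*

The proof is given in Appendix B.4. Theorem 1 shows that open lower bounds cannot be allowed here, and Corollary 1 below shows the same for open upper bounds. The assumption about the order cannot be dropped either:

**Proposition 1.** *If the terms between some non-numerals $a<b$ are ordered like the rationals, then $HT_\#$ is incomplete even for programs without aggregates.*

The proof is given at the end of Appendix B.1.

## 5 Deductive system $HT^e_\#$

Fix a bijection from the integers onto the precomputed terms, and add a function symbol *nth* that denotes it in $\mathfrak S$. The system $HT^e_\#$ is defined in the same way as $HT_\#$, with the logical postulates, *Std* and *Ind* extended to formulas containing *nth*. The axioms $D_0$, $D_1$ and the translation $\tau^*$ are unchanged.

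**Theorem 3.** *For every order, programs $\Pi_1,\Pi_2$ without open upper bounds are strongly equivalent iff $\tau^*\Pi_1\leftrightarrow\tau^*\Pi_2$ is provable in $HT^e_\#$.*

The proof is given in Appendix B.4. In particular, $HT^e_\#$ proves $\tau^*C\to\tau^*R_0$.

## 6 Open upper bounds

A global variable can enter an upper bound through $t$ or through the aggregate element. The following rules illustrate the two possibilities:

$$
\begin{array}{ll}
Q_1:& q\leftarrow \mathit{count}\{X:p(X)\land X=|X|\}\le|Y|,\\
Q_2:& q\leftarrow Y=|Y|\land\mathit{count}\{X:p(X)\land X=|X|\land X>Y\}\le0.
\end{array}
$$

**Theorem 4.** *There is a computable sequence $B_0,B_1,\dots$ of constraints without aggregates, and a $\Pi^1_1$-complete set $W$, such that for every order and for $j=1,2$,*

$$\{B_i,Q_j\}\text{ is strongly equivalent to }\{B_i,q\}\quad\text{iff}\quad i\in W.$$

*If the order is computable, then strong equivalence of programs is $\Pi^1_1$-complete.*

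**Corollary 1.** *For each $j\in\{1,2\}$, the strongly equivalent pairs $\{B_i,Q_j\}$, $\{B_i,q\}$ include*

- *(a) a pair not covered by any one given sound deductive system whose set of theorems is $\Sigma^1_1$;*
- *(b) a pair whose equivalence is not provable in $HT^e_\#$ for any choice of the order and of nth;*
- *(c) for any computable ordinal $\beta$, a pair whose equivalence has no derivation of height at most $\beta$ in $HT^\omega_\#$.*

Both results are proved in Appendix B.5. Part (a) applies to every system with decidable finitary rules and a hyperarithmetical set of axioms. Thus true arithmetic together with a decidable set of further axioms is never enough.

## 7 Deductive system $HT^{wf}_\#$

Let $M\prec N$ be an extensional formula, possibly containing *nth*, with no free variables other than $M$ and $N$. We call it *well-founded* if there is no infinite sequence of integers such that $n_{i+1}\prec n_i$ holds in $\mathfrak S$ for all $i$. The system $HT^{wf}_\#$ is obtained from $HT^e_\#$ by adding the universal closures of the formulas

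$$\forall N\big(\forall M(M\prec N\to F(M))\to F(N)\big)\to\forall N\,F(N)\tag{1}$$

for all well-founded $\prec$ and all $F$.

**Theorem 5.** *For every order, a sentence over $\sigma_2$ is provable in $HT^{wf}_\#$ iff it is satisfied by all standard models. Consequently, arbitrary programs $\Pi_1,\Pi_2$ are strongly equivalent iff $\tau^*\Pi_1\leftrightarrow\tau^*\Pi_2$ is provable in $HT^{wf}_\#$.*

The proof is given in Appendix B.6.

As with *Std*, the side condition of (1) is a property of $\mathfrak S$ alone. It does not mention the predicates of the programs, and it has to be verified outside the system. By Corollary 1(a), no complete system with decidable finitary rules has a $\Sigma^1_1$ set of axioms.

## 8 Conclusion

The system $HT_\#$ is incomplete for two separate reasons. It cannot refer to finite sequences of precomputed terms, which open lower bounds require. It also lacks the well-founded induction that open upper bounds require. Supplying both gives a complete system without $\omega$-rules.

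We have not characterized the orders for which the conclusion of Theorem 2 holds; tameness is only shown to be sufficient. Aggregates other than counting are another topic for future work.

## Appendix A Review: HT-interpretations as classical structures

An HT-interpretation $\mathcal I$ can be viewed as a classical structure $\mathcal I^c$ with two predicates $p^h\subseteq p^t$ for every intensional $p$. They are the extents of $p$ here and there.

The formula $F^t$ is obtained from $F$ by replacing each intensional $p$ by $p^t$. The translation $F^h$ replaces $p$ by $p^h$ in atomic formulas, commutes with $\land,\lor,\forall,\exists$, and satisfies

$$(\neg F)^h=\neg F^t,\qquad (F\to G)^h=(F^h\to G^h)\land(F^t\to G^t).$$

This is the translation $\gamma$ of Fandinno and Lifschitz (2025, Section 6 and Lemma 3). The interpretation $\mathcal I$ satisfies $F$ iff $\mathcal I^c\models F^h$, and $F^h$ implies $F^t$ in $\mathcal I^c$.

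Let $w$ range over $\{h,t\}$. If $\mathcal I$ satisfies $D_0$ and $D_1$, then $\mathit{Start}^w_\alpha$ obeys the recursion $D_0$ with $F^w$ in place of $F$. Furthermore, $\mathit{Atleast}^w_\alpha$ is defined by $D_1$ from $\mathit{Start}^w_\alpha$, and both predicates $\mathit{Atmost}^w_\alpha$ are defined by $D_1$ from $\mathit{Start}^t_\alpha$.

The translation of a rule is satisfied iff the universal closure of $\mathit{Body}^w\to\mathit{Head}^w$ holds for both $w$. The formula $\mathit{Head}^w$ is quantifier-free. The formula $\mathit{Body}^w$ is existential, and so is $F^w$ for every triple $\alpha$ arising from a rule. The predicates *Atleast* and *Atmost* occur in $\mathit{Body}^w$ only positively.

## Appendix B Proofs

"Definable" means definable with parameters. A classical structure is *inductive* if induction holds for all its definable sets of integers.

### B.1 Proofs of Theorem 1 and Proposition 1

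#### Part 1: Strong equivalence

Let $k_i=3^{2^i}$. Let $f(n)$ be the largest size of a complete graph whose edges can be colored by $n$ colors without a monochromatic triangle. Then $f(1)=2$. Grouping vertices by the color of their edge to a fixed vertex gives $f(n+1)\le(n+1)f(n)+1$ (Greenwood and Gleason 1955). Since $k_{n-1}\ge n+2$, it follows by induction that $f(n)\le k_{n-1}$ for $n\ge1$.

Take a standard model $H\subseteq T$ of $\tau^*C$, and let $J$ be $H$ or $T$. Let $v\ge2$ be an integer, and let $S$ be a set of $v$ terms $x$ with $p(x)\in J$. By (F2), it is sufficient to show that $q(2),\dots,q(v)\in J$.

Take the least $n$ with $k_n\ge v$. By the last rule of $C$, we only need to find $x<y$ in $S$ with $u(x,y,k_n)\in J$. Suppose there are none. By the first two rules, for all $x<y$ in $S$ there is $i<n$ with $c(x,y,k_i)\in T$. In particular, $n\ge1$. Color each pair by the least such $i$. The constraint of $C$ excludes monochromatic triangles, so that $v\le f(n)\le k_{n-1}<v$, a contradiction.

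#### Part 2: Changing the order

All postulates of $HT_\#$ that belong to pure logic are classically valid. To prove unprovability, it is therefore sufficient to find, for each finite $\Sigma\subseteq\mathit{Std}$, a classical model of $\Sigma$, *Ind*, $D_0$, $D_1$ and $\tau^*C$ in which $\tau^*R_0$ is false.

Let $k$ bound the quantifier depth of $\Sigma$. Since $\Sigma$ mentions only finitely many non-numerals, there is an infinite convex set $G$ of non-numerals containing none of them.

Write $\equiv_k$ for agreement on sentences of quantifier depth at most $k$. Write $E\cdot J$ for the ordered sum of copies of $E$ indexed by $J$. We use these facts about linear orders (Rosenstein 1982, Chapters 6 and 13):

- $\equiv_k$ has finitely many classes and is preserved by ordered sums;
- $J\equiv_kJ'$ implies $E\cdot J\equiv_kE\cdot J'$;
- the order with $2^k$ elements is $\equiv_k$-equivalent to $\omega+\mathbb Z\cdot\mathbb Q+\omega^*$.

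By Ramsey's theorem, $G$ contains points $g_0<\dots<g_{2^k}$ such that all intervals $[g_i,g_{i+1})$ are $\equiv_k$-equivalent to $E=[g_0,g_1)$. Hence, for suitable $G_1,G_2$,

$$G\equiv_k G_1+E\cdot\omega+(E\cdot\mathbb Z)\cdot\mathbb Q+E\cdot\omega^*+G_2.$$

Replace $G$ in $\mathfrak S$ by the right-hand side, and call the result $\mathfrak S_1$. It satisfies $\Sigma$: in the Ehrenfeucht–Fraïssé game, moves outside $G$ can be copied. The order of $\mathfrak S_1$ has the form

$$A+B\cdot\mathbb Q+A'.$$

Here $A,B,A'$ are countable, $B$ is nonempty, and the numerals and all constants of $\Sigma$ lie in $A\cup A'$.

Identify $A,B,A'$ with disjoint sets of integers. Let $\mathfrak N$ be the ordered ring of integers expanded by these sets, their orders, and the map that sends each integer to its numeral in $A\cup A'$. Take a countable proper elementary extension $\mathfrak N^*$ of $\mathfrak N$.

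The structure $\mathfrak S_1$ is definable in the two-sorted structure $(\mathfrak N;\mathbb Q,<)$. No symbol connects the two sorts, so $(\mathfrak N^*;\mathbb Q,<)$ is an elementary extension of it. The same definitions therefore produce there a model $\mathfrak S_1^*$ of $\Sigma$. Its elements are the members of $A^*\cup A'^*$ and the pairs $(x,b)\in\mathbb Q\times B^*$. Constants that do not occur in $\Sigma$ are interpreted arbitrarily.

#### Part 3: A generic coloring

Fix a nonstandard positive $\nu\in\mathfrak N^*$. We will color pairs of rationals by the infinitely many elements of $[1,\nu]$, without monochromatic triangles. A coloring is represented by the function $d$ such that $d(x,x)=0$ and, for $x<y$, both $d(x,y)$ and $-d(y,x)$ are the color of $\{x,y\}$.

For a tuple $\mathbf x$, let $d(\mathbf x)$ be the matrix $(d(x_i,x_j))$. A matrix is *legal* if it arises in this way from a tuple in some finite linear order with such a coloring. For each size, legality is expressible in $\mathfrak N^*$.

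*Claim:* The coloring can be chosen so that every legal extension of a matrix $d(\mathbf x)$ by one row and column equals $d(\mathbf x,y)$ for some $y$. If the extension describes a point outside $\mathbf x$, then there are infinitely many such $y$.

*Proof.* This is a Fraïssé-style construction (Hodges 1993, Chapter 7). List all pairs consisting of a tuple and a matrix, each infinitely often. At every stage, the pairs from a finite set of rationals have been colored.

To process a pair, first add the members of $\mathbf x$ to this set. Then, if the matrix legally extends $d(\mathbf x)$ by a new point, add an unused rational $y$ in the required position, with the required colors on the edges to $\mathbf x$. Give each of the other new edges a fresh color of its own. Every new triangle either lies within $\mathbf x,y$ or has an edge with a fresh color. Hence it is not monochromatic. ∎

Let $\mathfrak B$ be the structure $(\mathfrak N^*;\mathbb Q,<,d)$.

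*Claim:* In $\mathfrak B$, every formula with rational variables $\mathbf x$ and integer variables $\mathbf n$ is equivalent to $\theta(d(\mathbf x),\mathbf n)$ for some formula $\theta$ of $\mathfrak N^*$ with the parameter $\nu$.

*Proof.* By induction on the formula. Equality and order of rationals are expressed by $d(x,y)=0$ and $d(x,y)>0$. Connectives and integer quantifiers preserve the required form. By the previous claim, a quantifier over a rational can be replaced by quantifiers over the entries of a legal extension of $d(\mathbf x)$. ∎

Consequently, every set of integer tuples definable in $\mathfrak B$ is definable in $\mathfrak N^*$. In particular, $\mathfrak B$ is inductive.

#### Part 4: Counting

Let $S$ be a set of tuples of elements of $\mathfrak S_1^*$ that is definable in $\mathfrak B$. Its *support* is the set of rationals occurring in its members.

If $S$ is defined with the rational parameters $\mathbf x$, then its support is either contained in $\mathbf x$ or infinite. Indeed, suppose that a member of $S$ involves rationals $\mathbf y$ outside $\mathbf x$. By the first claim, there are infinitely many $\mathbf y'$ with $d(\mathbf x,\mathbf y')=d(\mathbf x,\mathbf y)$. By the second, replacing $\mathbf y$ by any of them gives a member of $S$.

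If the support is infinite, put $\#S=\infty$. Otherwise, number the members of a finite superset of the support, and replace each rational by its number. This turns $S$ into a set of integer tuples definable in $\mathfrak N^*$. Let $\#S$ be its cardinality in the sense of $\mathfrak N^*$ if it is bounded, and $\infty$ if not. Different numberings are related by definable bijections, so they give the same value.

From the properties of cardinality in $\mathfrak N$ we see that $\#\emptyset=0$, that $\#$ is monotone, and that $\#(S\cup\{s\})=\#S+1$ for $s\notin S$.

Furthermore, for any definable family $S_{\mathbf z}$, the relation $\#S_{\mathbf z}\ge n$ is definable in $\mathfrak B$. To check this, include all parameters in $\mathbf z$, and number the rationals in $\mathbf z$ by their first positions. The relation holds iff some member of $S_{\mathbf z}$ involves a rational outside $\mathbf z$, or the numbered copy of $S_{\mathbf z}$ has at least $n$ elements. By the second claim, the numbered copies form a family definable in $\mathfrak N^*$. For such families, "at least $n$ elements" is expressible by coding finite sets.

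#### Part 5: The countermodel

Fix $b_0\in B^*$, identify $x\in\mathbb Q$ with $(x,b_0)$, and extend $i\mapsto k_i$ to $\mathfrak N^*$ by its arithmetical definition. Interpret the predicates in $\mathfrak S_1^*$ as follows.

- $p(x)$ holds iff $x\in\mathbb Q$.
- $c(x,y,v)$ holds iff $x<y$ are in $\mathbb Q$ and $v=k_{d(x,y)}$.
- $u(x,y,v)$ holds iff $x<y$ are in $\mathbb Q$ and $v=k_i$ for some $i$ with $0\le i\le d(x,y)$.
- $q(v)$ holds iff $2\le v\le k_\nu$.

The other predicates of $\sigma_0$ are empty. All four rules of $C$ are satisfied.

Given $\alpha=(\mathbf X;\mathbf V;F)$ and $\mathbf v$, let $S$ be the set of values of $\mathbf X$ satisfying $F$. Write $S_{\ge\mathbf x}$ and $S_{>\mathbf x}$ for its lexicographic final segments. Declare $\mathit{Start}_\alpha(\mathbf x,\mathbf v,n)$ true iff

$$n\le0,\quad\text{or}\quad \mathbf x\in S\text{ and }\#S_{\ge\mathbf x}\ge n.$$

Define *Atleast* and *Atmost* by $D_1$. All these predicates are definable in $\mathfrak B$, so that *Ind* holds.

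The first two axioms of $D_0$, and the right-to-left direction of the third, are immediate from the properties of $\#$. For the remaining direction, assume $n>0$, $\mathbf x\in S$ and $\#S_{\ge\mathbf x}\ge n+1$. Then $\#S_{>\mathbf x}\ge n$.

Suppose that $\#S_{\ge\mathbf u}<n$ for all $\mathbf u\in S_{>\mathbf x}$. These values form a nonempty bounded definable set, so their maximum is attained at some $\mathbf u_0$. A smaller member of $S_{>\mathbf x}$ would give a larger value. Hence $S_{>\mathbf x}=S_{\ge\mathbf u_0}$, which contradicts $\#S_{>\mathbf x}\ge n$. Thus $D_0$ holds.

Every nonempty final segment of the extent of $p$ has infinite support. So the body of $R_0$ holds when $V$ is $k_\nu+1$, while $q(k_\nu+1)$ is false. This proves Theorem 1. ∎

#### Proof of Proposition 1

Let $C'$ be $C$ together with the rule $p(X)\leftarrow a<X\land X<b$. In its standard models $p$ is infinite. By Part 1, adding the fact $q(2..V)$ to $C'$ gives a strongly equivalent program.

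In Part 2, take $\mathfrak S_1=\mathfrak S$, with $B$ a single point and $B\cdot\mathbb Q$ the interval between $a$ and $b$. Then $\mathfrak S_1^*$ is an elementary extension of $\mathfrak S$, and so satisfies *Std*. The structure from Part 5 satisfies $\tau^*C'$ but not the added fact. ∎

### B.2 Induction in classical structures

The axioms *Ind* apply directly only to properties of the form $F^h$ or $F^t$. To extend them to all classical properties, we use a device similar to the translation of Friedman (1978).

**Lemma 1.** *If $\mathcal I$ satisfies Ind, then $\mathcal I^c$ is inductive. If $\mathcal I$ satisfies all axioms (1) for a formula $\prec$, then every nonempty definable set of integers of $\mathcal I^c$ has a $\prec$-minimal element.*

*Proof.* If the two worlds coincide, then satisfaction is classical and both assertions are clear. Otherwise, take an atom $U$, with parameters, that is true there but not here. For any $G$, the formula $G\to U$ is satisfied by $\mathcal I$ iff $G$ is not.

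Let $S$ be a definable set of integers, and write its definition using $\neg,\land,\exists$ only. Replace every negation $\neg G$ by $G\to U$. Then replace the atoms $p^h(\mathbf t)$ by $p(\mathbf t)$, and the atoms $p^t(\mathbf t)$ by $\neg\neg p(\mathbf t)$. The resulting formula $F_0(N)$ is satisfied by $\mathcal I$ exactly for the members of $S$.

The same holds for $F_0(N)\lor U$, and this formula is true there for all $N$. In the instances of *Ind* and (1) for this formula, all implications are therefore true there. So these instances reduce to the corresponding classical induction principles for $S$. For the second assertion, take $S$ to be the complement of the given set. ∎

### B.3 Two transfer lemmas

**Lemma 2.** *Let $\mathfrak T$ be a two-sorted structure whose integer sort is the ordered ring of integers, and in which nth is a bijection from the integers onto the general sort. Let $\mathfrak M$ be an inductive expansion, by new predicates, of a structure elementarily equivalent to $\mathfrak T$. A sentence $\Phi$ true in $\mathfrak M$ is true in some expansion of $\mathfrak T$ in each of the following cases.*

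- *(i) $\Phi$ is $\exists\mathbf X\forall\mathbf Y\,G$, where $G$ is a Boolean combination of atomic formulas and formulas without new predicates.*
- *(ii) Whenever a formula $\prec$ of the language of $\mathfrak T$ defines a well-founded relation on the integers of $\mathfrak T$, every nonempty definable set of integers of $\mathfrak M$ has a $\prec$-minimal element.*

*Proof.* Let $\Delta_n=\{\mathit{nth}(i):|i|\le n\}$. Using *nth*, tables of relations and functions on $\Delta_n$ can be coded by integers. In $\mathfrak M$, the restriction of any definable relation or function to $\Delta_n$ has a code, even when $n$ is nonstandard. This follows by induction on the length of the table, because the possibility of appending an entry is a first-order property of $\mathfrak T$.

In a formula $\forall\mathbf Y\,G$, we may assume that all arguments of new symbols are members of $\mathbf Y$. Indeed, an argument $t$ can be replaced by a new universally quantified variable $Y$ under the premise $Y=t$.

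*Case (i).* Consider the assertion:

> There is $\mathbf X$ such that, for every $n\ge0$, some tables for the new predicates on $\Delta_n$ make $G$ true for all $\mathbf Y$ from $\Delta_n$.

It is expressible without new predicates. It holds in $\mathfrak M$, and hence in $\mathfrak T$. Fix a witness for $\mathbf X$ in $\mathfrak T$. The instances of $G$ can be viewed as propositional formulas over the ground atoms of the new predicates. Every finite set of them is satisfiable. By compactness, all of them are satisfiable together.

*Case (ii).* The structure $\mathfrak M$ has definable Skolem functions: choose the witness $\mathit{nth}(i)$ whose index comes first in the sequence $0,1,-1,2,\dots$. So we can replace $\Phi$ by its Skolem form $\forall\mathbf Y\,G$, with $G$ quantifier-free.

A *node of level $n\ge0$* is a code of $n$ together with tables on $\Delta_n$, for the new predicates and Skolem functions, that make $G$ true for all $\mathbf Y$ from $\Delta_n$. The values of the functions need not belong to $\Delta_n$. Let $M\prec N$ say that $M$ and $N$ are nodes, the level of $M$ is greater by 1, and the tables of $M$ extend those of $N$. This is a formula of the language of $\mathfrak T$.

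In $\mathfrak M$, the nodes that agree with the actual predicates and Skolem functions form a nonempty definable set without a $\prec$-minimal element. By assumption, $\prec$ is then not well-founded in $\mathfrak T$. The union of the tables along an infinite descending sequence is an expansion of $\mathfrak T$ that satisfies $\forall\mathbf Y\,G$. ∎

The next lemma does not require *nth*.

**Lemma 3.** *Assume that the order is tame and that $\mathcal I$ satisfies the axioms of $HT_\#$. If a sentence $\exists\mathbf X\forall\mathbf Y\,G$ with quantifier-free $G$ is true in $\mathfrak M=\mathcal I^c$, then it is true in some expansion of $\mathfrak S$.*

*Proof.* Fix witnesses for $\mathbf X$. Let $a_1<\dots<a_m$ be the non-integers of $\mathfrak M$ that are witnesses or values of constants in $G$. Introduce new constants $c_1,\dots,c_m$ for them, and use these in place of the corresponding variables and constants. We obtain a sentence $\Phi=\exists\mathbf N\forall\mathbf Y\,G_1$ with integer variables $\mathbf N$. The elements $a_i$ and the block of integers divide the rest of $\mathfrak M$ into $m+2$ convex *gaps*, possibly empty.

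*Step 1: choosing standard points.* Call a gap *long* if it contains a point $x$ such that

- the set of points $y\ge x$ of the gap with $[x,y]$ discrete has no greatest element, or
- the set of points $y\le x$ of the gap with $[y,x]$ discrete has no least element.

This is a first-order condition. By tameness, a gap in $\mathfrak S$ is long iff it is infinite.

Since $\mathfrak M$ satisfies *Std*, there are non-numerals $r_1<\dots<r_m$ in $\mathfrak S$ with the following properties, which can be expressed by one formula.

- Each $r_i$ is on the same side of the integers as $a_i$. If $a_i$ is the value of a constant of $G$, then $r_i$ is that constant.
- A gap of $r_1,\dots,r_m$ is long iff the corresponding gap of $a_1,\dots,a_m$ is long.
- If a gap of $a_1,\dots,a_m$ has finitely many elements, then the corresponding gap has the same number.

Thus a finite gap in $\mathfrak S$ is no larger than its counterpart in $\mathfrak M$, and an infinite gap has a long counterpart.

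*Step 2: sequences in long gaps.* Let $L(x,y,n)$ be $\mathit{Start}^t_\alpha(x,y,n)$ for $\alpha=(X;V;X\le V)$. By Lemma 1, $\mathfrak M$ is inductive. By $D_0$ and induction, $L(x,y,1)$ is equivalent to $x\le y$ and, for $n\ge1$,

$$L(x,y,n+1)\ \leftrightarrow\ \exists z(x<z\land L(z,y,n))\ \leftrightarrow\ \exists z(L(x,z,n)\land z<y).$$

Suppose that a gap of $\mathfrak M$ is long by the first alternative, with the point $x$, and let $S$ be the set mentioned there. Every member of $S$ has an immediate successor in $S$. By induction, using the second equivalence, for every $n\ge1$ the set $\{y:L(x,y,n)\}$ has the form $\{y:y\ge g(n)\}$ with $g(n)\in S$. Moreover, $g(n+1)$ is the immediate successor of $g(n)$. So $g$ is a definable increasing map from the positive integers of $\mathfrak M$ into the gap.

For the second alternative, the first equivalence gives a definable decreasing map in the same way.

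*Step 3: an auxiliary structure.* Obtain $\mathfrak T$ from $\mathfrak S$ as follows. Keep the integers, the finite gaps, and the points $r_i$, now named $c_i$. Replace each infinite gap by $\omega$ or $\omega^*$, according to the alternative that holds in $\mathfrak M$.

This structure is a finite sum of computable orders. It can therefore be defined in the ring of integers, together with a bijection *nth*. The same definitions, applied to the integers of $\mathfrak M$, give an elementarily equivalent structure $\mathfrak T^*$.

By Steps 1 and 2, there is a definable order embedding of $\mathfrak T^*$ into $\mathfrak M$ that fixes the integers and maps $c_i$ to $a_i$. Pull back the predicates of $G_1$ along it. The resulting expansion of $\mathfrak T^*$ is inductive. It satisfies $\Phi$, because the witnesses for $\mathbf N$ are integers and the rest of $\Phi$ is universal.

By Lemma 2(i), some expansion of $\mathfrak T$ satisfies $\Phi$. Fix witnesses $\mathbf n$ for $\mathbf N$ in it.

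Any subset of $\mathfrak S$ consisting of the integers, the $r_i$, and finitely many other terms embeds into $\mathfrak T$, with the integers and the $r_i$ fixed. Pulling back the predicates once more shows that every finite set of instances of $G_1$ over $\mathfrak S$, with $\mathbf n$ for $\mathbf N$ and $r_i$ for $c_i$, is satisfiable. Propositional compactness completes the proof. ∎

### B.4 Proofs of Theorems 2 and 3

Standard models satisfy the axioms of both systems, so that the if-parts follow from (F1) and (F2). The only-if parts follow from (F2) and the lemma below, applied to each rule of each program.

**Lemma 4.** *Let $\Pi$ be a program without open upper bounds, and let $R$ be a rule such that every standard model of $\tau^*\Pi$ satisfies $\tau^*R$. Then $\tau^*\Pi\to\tau^*R$ is provable in $HT^e_\#$. If the order is tame and $R$ has no open lower bounds, then it is provable in $HT_\#$.*

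*Proof.* Suppose not. By (F1), some $\mathcal I$ satisfies the axioms of the system in question and $\tau^*\Pi$, but not $\tau^*R$. Let $\mathfrak M=\mathcal I^c$. For some world $w_0$, the formula $\mathit{Body}^{w_0}\land\neg\mathit{Head}^{w_0}$ obtained from $R$ is satisfiable in $\mathfrak M$.

The following sentences, for both worlds $w$, are true in $\mathfrak M$.

1. The universal closures of $\mathit{Body}^w\to\mathit{Head}^w$ for the rules of $\Pi$.

2. The inclusions $p^h\subseteq p^t$ for the predicates of $\Pi$ and $R$.

3. For every triple $\alpha$ arising from $\Pi$ or $R$, the universal closures of

$$
\begin{array}{l}
N\le0\to\mathit{Start}^w_\alpha(\mathbf X,\mathbf V,N),\qquad F^w\to\mathit{Start}^w_\alpha(\mathbf X,\mathbf V,1),\\
N>0\land F^w\land\mathbf X<\mathbf U\land\mathit{Start}^w_\alpha(\mathbf U,\mathbf V,N)\to\mathit{Start}^w_\alpha(\mathbf X,\mathbf V,N+1),\\
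\mathit{Start}^w_\alpha(\mathbf X,\mathbf V,N)\land N\ge Y\to\mathit{Atleast}^w_\alpha(\mathbf V,Y),\\
\mathit{Atmost}^w_\alpha(\mathbf V,Y)\land\mathit{Start}^t_\alpha(\mathbf X,\mathbf V,N)\to N\le Y.
\end{array}
$$

4. For every upper bound in $\Pi$ whose term has a value $r$, the sentence $(\exists_{\le r}\mathbf XF)^t\to\mathit{Atmost}^w_\alpha(r)$. Here we use (F3) and the absence of global variables.

5. The existential closure of $\mathit{Body}^{w_0}\land\neg\mathit{Head}^{w_0}$ for $R$, with every lower bound replaced by a *witness formula*, defined next.

*Witness formulas for $HT_\#$.* The term of the lower bound contains no variables. It has a value $r$, because the body is satisfiable. The witness formula is $(\exists_{\ge r}\mathbf XF)^{w_0}$, which holds by (F3).

*Witness formulas for $HT^e_\#$.* Write $F^{w_0}$ as $\exists\mathbf W\,G$ with quantifier-free $G$. Using *nth*, choose extensional formulas $\mathit{List}(K,N)$ and $\mathit{In}(K,\mathbf X,\mathbf W)$. The first says that $K$ codes a list of $N$ pairs $(\mathbf x,\mathbf w)$ whose first components strictly increase. The second expresses membership in this list. Replace $\mathit{Atleast}^{w_0}_\alpha(\mathbf V,Z)$ by

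$$\exists KN\big(N\ge Z\land\mathit{List}(K,N)\land\forall\mathbf X\mathbf W(\mathit{In}(K,\mathbf X,\mathbf W)\to G)\big).$$

This formula follows in $\mathfrak M$ from the atom that it replaces. Indeed, by Lemma 1 and induction on $N\ge1$, $\mathit{Start}^{w_0}_\alpha(\mathbf x,\mathbf V,N)$ implies that there is such a list of length $N$ beginning with $\mathbf x$. If $Z\le0$, the empty list can be used.

Sentences 1–3 are universal, and sentences 4 are existential. Sentence 5 is existential in the case of $HT_\#$, and has the form required in Lemma 2(i) in the case of $HT^e_\#$. By Lemma 3 or by Lemmas 1 and 2(i), respectively, all these sentences are true in some expansion $\mathfrak M_0$ of $\mathfrak S$.

By 2, the extents of the predicates of $\Pi$ and $R$ in $\mathfrak M_0$ determine a standard model. Let $\mathfrak M_1$ be the corresponding classical structure. By 3 and induction on $N$, the extents of *Start* in $\mathfrak M_1$ are contained in their extents in $\mathfrak M_0$. Hence:

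- every *Atleast* atom true in $\mathfrak M_1$ is true in $\mathfrak M_0$;
- every *Atmost* atom true in $\mathfrak M_0$ is true in $\mathfrak M_1$.

By 4 and (F3), the upper bounds of $\Pi$ that are true in $\mathfrak M_1$ are true in $\mathfrak M_0$. So every instance of a body of $\Pi$ that is true in $\mathfrak M_1$ is true in $\mathfrak M_0$. By 1, the standard model satisfies $\tau^*\Pi$.

Now take the values of variables provided by 5. The lower bounds of $R$ hold in $\mathfrak M_1$ because of their witness formulas. Its upper bounds hold by the second inclusion above. The rest of the body, and the head, have the same truth values as in $\mathfrak M_0$. Thus the standard model does not satisfy $\tau^*R$, contrary to the assumption. ∎

### B.5 Proofs of Theorem 4 and Corollary 1

*Proof of the theorem.* There is a uniformly computable sequence $\mathcal T_i$ of trees of finite sequences of natural numbers such that

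$$W=\{i:\mathcal T_i\text{ has no infinite branch}\}$$

is $\Pi^1_1$-complete (Rogers 1967, Chapter 16). Code finite sequences by natural numbers, computably and bijectively, so that proper prefixes have smaller codes. Let $x\sqsubset_iy$ mean that $x$ and $y$ code nodes of $\mathcal T_i$ and the first is a proper prefix of the second.

Every computably enumerable relation is Diophantine (Matiyasevich 1993). So there is an integer polynomial $P$ such that, for natural numbers $i,x,y$, the equation $P(i,x,y,\mathbf z)=0$ has an integer solution iff $x\not\sqsubset_iy$. Write $P$ as a term in which every variable is in the scope of an arithmetic operation. Let $B_i$ be the constraint

$$\leftarrow p(X)\land p(Y)\land X=|X|\land Y=|Y|\land X<Y\land P(i,X,Y,\mathbf Z)=0.$$

For a standard model $H\subseteq T$, let $S=\{n\ge0:p(n)\in T\}$. The model satisfies $B_i$ iff $x\sqsubset_iy$ for all $x<y$ in $S$. It satisfies $Q_j$ iff $S$ is infinite or $q\in H$.

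If $i\in W$, then $B_i$ forces $S$ to be finite, and the two programs have the same standard models. If $i\notin W$, let $H=T$ consist of the atoms $p(n)$ for the codes $n$ of the nodes on an infinite branch. This model satisfies $\{B_i,Q_j\}$ but not $q$. The first assertion follows by (F2).

For a computable order, satisfaction in the standard model determined by $H$ and $T$ is uniformly $\Delta^1_1$ in $H$ and $T$. By (F2), strong equivalence is then $\Pi^1_1$. ∎

*Proof of the corollary.* The set $W$ is not $\Sigma^1_1$. It is therefore sufficient to check, in each case, that the set of $i$ for which the equivalence is provable in the specified way is a $\Sigma^1_1$ subset of $W$. It is a subset of $W$ by soundness, since $W$ does not depend on the order. In case (a) it is $\Sigma^1_1$ by assumption.

For (b), provability for some choice of the order and of *nth* means that there exist an order, a bijection, and a set of sentences such that

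- the order and the bijection are admissible,
- the set satisfies Tarski's truth conditions for the corresponding structure $\mathfrak S$, and
- there is a derivation that uses this set as *Std*.

Every element of $\mathfrak S$ is named by a constant, so that all three conditions are arithmetical.

For (c), quantify existentially also over a countable labeled tree and a height function from it to the ordinals up to $\beta$. ∎

### B.6 Proof of Theorem 5

In a standard model, the antecedent of (1) implies that the set of integers satisfying $F$ in a given world contains $n$ whenever it contains all $m\prec n$. Since $\prec$ is well-founded, this set contains all integers. Hence standard models satisfy (1), and so, by (F1), all theorems of $HT^{wf}_\#$.

Conversely, assume that a sentence $F$ over $\sigma_2$ is not provable. By (F1), some $\mathcal I$ satisfies the axioms of $HT^{wf}_\#$ but not $F$. Let $\Phi$ be the conjunction of

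- $\neg F^h$;
- the $h$-translations of the axioms $D_0$ and $D_1$ for the triples $\alpha$ that occur in $F$;
- the inclusions $p^h\subseteq p^t$ for all intensional predicates occurring in these formulas.

Then $\Phi$ is true in $\mathcal I^c$. By Lemma 1, this structure satisfies the hypotheses of Lemma 2(ii), with $\mathfrak S$, including *nth*, as $\mathfrak T$. So $\Phi$ is true in some expansion of $\mathfrak S$.

In this expansion, the extents of the predicates of $\sigma_0$ occurring in $\Phi$ determine a standard model. Over the standard integers, $D_0$ and $D_1$ determine *Start*, *Atleast* and *Atmost* uniquely. Hence the expansion agrees with the standard model on all predicates of $F$, and that model does not satisfy $F$.

The assertion about programs follows by (F2). ∎
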